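\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\usepackage[colorlinks=true,linkcolor=purple,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Null}{Null}
\DeclareMathOperator{\dist}{dist}
\newcommand{\nH}{\mathrm{E_{nH}}}
\newcommand{\dc}{\mathrm{dd^c}}
\newcommand{\f}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{Hermitian null loci through pinched neighborhoods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the non-Hermitian locus of a nef and big
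$(1,1)$-form on a compact complex manifold, closed or not, is its null locus.
We also recover Dang's description of this set by lower Monge--Amp\`ere volumes,
with one hypothesis fewer. A potential given on a submanifold is extended, by one
explicit formula, to a neighborhood that pinches off along its poles. This
replaces the principalization, the local extensions and the Richberg patching of
the earlier proofs.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a nef and big line bundle on a complex projective manifold, a theorem of
Nakamaye~\cite{Nak00} identifies the augmented base locus with the union of the
subvarieties on which the bundle has degree zero. It was extended to
$\mathbb R$-divisors in~\cite{ELMNP09}, and by Collins and Tosatti~\cite{CT15} to
transcendental classes on manifolds bimeromorphic to K\"ahler ones;
see~\cite{Tos18} for a survey. Dang~\cite{Dan24} then treated forms that need not
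be closed, on arbitrary compact complex manifolds. The purpose of this paper is
to give a simpler proof of Dang's main theorem.

Let $(X,\omega_X)$ be a compact connected Hermitian manifold of dimension $n$,
and let $\theta$ be a smooth real $(1,1)$-form. We call a
quasi-plurisubharmonic (quasi-psh) function $\f$ a \emph{Hermitian potential}
for $\theta$ if $\theta+\dc\f\ge\e\omega_X$ for some $\e>0$. The form $\theta$
is \emph{big} if it has a Hermitian potential. It is \emph{nef} if
$\theta+\e\omega_X$ has a smooth one for every $\e>0$. The \emph{non-Hermitian
locus} $\nH(\theta)$ is the set of points where all Hermitian potentials equal
$-\infty$. The \emph{null locus} $\Null(\theta)$ is the union of the
positive-dimensional irreducible analytic subvarieties $V$ such that $\theta|_V$
is not big.

\begin{theorem}[{\cite{CT15}, \cite[Theorem 1.1]{Dan24}}]\label{thm:main}
If $\theta$ is nef and big, then $\nH(\theta)=\Null(\theta)$.
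\end{theorem}

The numerical form of this statement uses the volumes of Guedj and
Lu~\cite{GL22}. Let $V$ be an irreducible subvariety of dimension $k>0$, and let
$\alpha$ be a form with a smooth Hermitian potential. We write $v_-(V,\alpha)$
and $v_+(V,\alpha)$ for the infimum and the supremum of
$\int_V(\alpha+\dc u)^k$ over the smooth functions $u$ such that $\alpha+\dc u$
is a Hermitian metric on $V$. For $\theta$ nef, put
\[
\theta_\e=(1-\e)\theta+\e\omega_X,\qquad
\widehat v_-(V,\theta)=\inf_{0<\e<1}v_-(V,\theta_\e).
\]

\begin{bigthm}\label{thmA}
Assume that $v_+(X,\omega_X)<+\infty$, and let $\theta$ be a nef form with
$\widehat v_-(X,\theta)>0$. Then $\theta$ is big, and
\[
\nH(\theta)=\Null(\theta)=\bigcup_{\widehat v_-(V,\theta)=0}V,
\]
where $V$ runs over the positive-dimensional irreducible analytic subvarieties
of $X$.
\end{bigthm}

This is \cite[Theorem A]{Dan24}, where it is assumed in addition that
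$v_-(V,\omega_X)>0$ for every closed positive-dimensional submanifold $V$. That
assumption turns out to follow from the others.

\medskip
The difficulty in both theorems is to carry a Hermitian potential $\f$ from a
component $V$ of $\nH(\theta)$ to $X$, although $\f$ has poles. Collins and
Tosatti principalize the ideal of these poles by blow-ups, performed in the
ambient manifold. They then extend $\f$ chart by chart and patch the extensions
by Richberg's method. In the related problem for K\"ahler classes~\cite{CT14},
Darvas, Reboulet, Witt Nystr\"om, Xia and Zhang~\cite[\S6]{DRWXZ26} shortened the
patching by exploiting the H\"older continuity of $e^{\f}$. The proof
in~\cite{Dan24} combines the two arguments, and is the simplest earlier one known
to us. Recently Ning, Pang, Sun, Wang and Zhou~\cite{NPSWZ26} extended potentials
with arbitrary singularities. Their iteration starts from a Hermitian metric in
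the class, which is not available here.

We do not extend $\f$ to a full neighborhood of $V$. For $V$ smooth, write
$\f=c\log f$, extend $f$ to a smooth function on $X$, and let
$r=\dist(\cdot,V)$. An estimate of three derivatives shows that
\begin{equation}\label{eq:formula}
U=c\log f+A\,r^2f^{-4}
\quad\text{is strictly $\theta$-psh on}\quad
\Omega=\{r<\e f^7\}.
\end{equation}
The set $\Omega$ is pinched along the poles of $\f$, but only polynomially.
So a global potential with small logarithmic poles lies above $U$ on
$\partial\Omega$, and one maximum finishes the construction. There are no charts
to patch and no ideal to principalize. Isolated points of $\nH(\theta)$ need no
separate lemma. Resolution of singularities is used only to make $V$ smooth.

Several ingredients are borrowed. Adding a multiple of $r^2$ is the classical way
to extend a \emph{smooth} potential; see \cite[Proposition 2.1]{CGZ13} and
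\cite[Lemma 3.1]{NPSWZ26}. Shrinking the poles of a global potential by nefness,
and then taking a maximum, is the idea of~\cite{CT15}. Pinched neighborhoods also
arise in the work of Collins and Tosatti~\cite{CT14,CT15}, who pass to full
neighborhoods by blowing up. Working with the exponential of the potential
follows~\cite{DRWXZ26}, and the choice of a minimal pole set is due to
Boucksom~\cite{Bou04}. Our contribution is~\eqref{eq:formula}, with the
observation that such a neighborhood is already large enough.

As in~\cite{Dan24}, Theorem~\ref{thmA} follows from Theorem~\ref{thm:main} and the
bigness criterion of Guedj and Lu, applied to each subvariety. For a singular
subvariety, one must know that its resolution satisfies the hypotheses of the
criterion. At this point \cite{Dan24} appeals to the bimeromorphic invariance
proved in~\cite{GL22}. That result concerns the ambient manifold and not its
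submanifolds, so we prove what is needed, by the envelope method of~\cite{GL22}.

\medskip
Sect.~\ref{sec:prelim} lists the results that we quote. The whole proof of
Theorem~\ref{thm:main} is in Sect.~\ref{sec:ext}. The volumes of singular
subvarieties are treated in Sect.~\ref{sec:vol}, and Theorem~\ref{thmA} is
deduced in Sect.~\ref{sec:A}.

\subsection*{Notation}
We set $\dc=i\partial\bar\partial$. For a real $(1,1)$-form $\alpha$ and a tangent
vector $\xi$, we write $\alpha[\xi]=\alpha(\xi,J\xi)$. A Hermitian metric $\omega$
defines the norm $|\xi|^2=\omega[\xi]$ and the associated distance. The constant
$C$ may change from one occurrence to the next.

\section{Preliminaries}\label{sec:prelim}

\subsection{Quasi-plurisubharmonic functions}
For a smooth real $(1,1)$-form $\gamma$, a quasi-psh function $u$ is
\emph{$\gamma$-psh} if $\gamma+\dc u\geq0$. Equivalently, $u+w$ is psh for every
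local smooth function $w$ with $\dc w\ge\gamma$. Two classical properties of psh
functions therefore carry over.
\begin{itemize}
\item \emph{Gluing.} Let $u$ be $\gamma$-psh on an open set $\Omega$, and let $v$
be $\gamma$-psh on $X$. Suppose that $\limsup_{\Omega\ni y\to x}u(y)\le v(x)$ for
all $x\in\partial\Omega$. Then the function equal to $\max(u,v)$ on $\Omega$, and
to $v$ elsewhere, is $\gamma$-psh.
\item \emph{Removable sets.} A $\gamma$-psh function on the complement of a proper
analytic subset extends to a $\gamma$-psh function on $X$ if it is bounded above.
\end{itemize}

\begin{definition}
A quasi-psh function has \emph{analytic singularities} if it equals $c\log f$,
where $c>0$ and $f\geq 0$ is a smooth function on $X$ that is locally comparable
to a finite sum $\sum|h_j|^2$ with $h_j$ holomorphic.
\end{definition}

\begin{theorem}[Demailly]\label{thm:dem}
If $\f$ is $\gamma$-psh on $X$, then it is the decreasing limit of
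$(\gamma+\e_j\omega_X)$-psh functions with analytic singularities, for some
positive numbers $\e_j\to0$.
\end{theorem}

See \cite{Dem92}, \cite[Theorem 3.2]{DP04} and \cite[\S1.2]{BGL25}; the smoothness
of $f$ is spelled out in \cite[Definition 2.6, Theorem 2.8]{DRWXZ26}. In
particular, every Hermitian potential lies below one with analytic singularities.
Hence $\nH(\theta)$ can be computed with such potentials only. The same holds for
the ``almost analytic'' singularities of~\cite{Dan24}, so our definition of
$\nH(\theta)$ agrees with the one used there.

Every proper analytic subset of $X$ is the pole set of a quasi-psh function
$\log g$ with analytic singularities \cite[Lemma 2.1]{DP04}. If $\f$ has analytic
singularities and a nonempty pole set $Z$, then \L ojasiewicz's
inequality~\cite{Loj59} gives $a>0$ such that
\begin{equation}\label{eq:loj}
\f\ge a\log\dist(\cdot,Z)-C.
\end{equation}

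\subsection{Singular subvarieties}\label{sec:sing}
Let $V\subset X$ be an irreducible subvariety. Smooth functions and Hermitian
metrics on $V$ are, locally, restrictions of such objects from $X$. We say that
$\theta|_V$ is \emph{big} if there is a quasi-psh function $\f$ on $V_{\rm reg}$,
bounded above, with $\theta+\dc\f\ge\e\omega_X$ on $V_{\rm reg}$ for some $\e>0$.

By Hironaka's theorem (see~\cite{Wlo09}), there is a composition
$\pi\colon\wt X\to X$ of blow-ups with smooth centers, biholomorphic over
$X\setminus V_{\rm sing}$, such that the strict transform $\wt V$ of $V$ is
smooth. Put $D=\pi^{-1}(V_{\rm sing})$ and fix a Hermitian metric $\wt\omega$ on
$\wt X$. By \cite[Lemmas 2.1 and 3.5]{DP04}, the form $\pi^*\omega_X$ has a
Hermitian potential $\ell\le0$ with analytic singularities and pole set $D$. For
$V$ smooth we take $\pi=\mathrm{id}$ and $\ell=0$.

If $\f$ and $\e$ are as above, then $\f\circ\pi+\e\ell$ extends across $D$ to a
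Hermitian potential for $\pi^*\theta$ on $\wt V$. Conversely, such a potential can
be restricted to $\wt V\setminus D\simeq V_{\rm reg}$. Thus
\begin{equation}\label{eq:big}
\theta|_V\text{ is big}\iff\pi^*\theta|_{\wt V}\text{ is big}.
\end{equation}

\subsection{Monge--Amp\`ere volumes}
This subsection is not needed for Theorem~\ref{thm:main}. Let $(M,\omega)$ be a
compact connected Hermitian manifold of dimension $k$.

\begin{theorem}[Guedj--Lu, Angella--Guedj--Lu]\label{thm:GL}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Each of the conditions $v_+(M,\omega)<+\infty$ and $v_-(M,\omega)>0$ is
independent of $\omega$ and is a bimeromorphic invariant \cite[Theorem A]{GL22}.
\item The first condition passes to closed submanifolds \cite[Theorem A]{AGL23}.
\item If both conditions hold, a nef form $\theta$ on $M$ is big if and only if
$\inf_{t>0}v_-(M,\theta+t\omega)>0$ \cite[Theorem 4.6]{GL22}.
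\end{enumerate}
\end{theorem}

Let $\alpha\geq0$ be a smooth $(1,1)$-form with $\int_M\alpha^k>0$, and let $h$ be
a smooth function. The largest $\alpha$-psh function $P=P_\alpha(h)$ below $h$ is
bounded. By \cite[Lemma 1.2, Theorem 2.3]{GL22},
\begin{equation}\label{eq:env1}
(\alpha+\dc P)^k\le(\beta+\dc h)^k
\quad\text{if }\beta\ge\alpha\text{ and }\beta+\dc h\ge0.
\end{equation}
Suppose now that $\alpha$ is Hermitian. On the contact set $K=\{P=h\}$ we have
$\alpha+\dc h\ge0$, and $(\alpha+\dc P)^k=\mathbf 1_K(\alpha+\dc h)^k$ by
\cite[(2.1)]{GL22}. Allowing bounded $\alpha$-psh functions in the definition of
$v_-(M,\alpha)$ does not change its value \cite[\S1.2]{AGL23}. Therefore
\begin{equation}\label{eq:env2}
v_-(M,\alpha)\le\int_K(\alpha+\dc h)^k.
\end{equation}
For the same reason, \eqref{eq:env1} shows that $v_-(M,\alpha)$ is nondecreasing
in $\alpha$. It is clearly homogeneous of degree $k$.

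Finally, Skoda's uniform integrability theorem \cite[Theorem 2.50]{GZ17}, applied
to the compact family of normalized $\omega$-psh functions, gives $\kappa,C>0$
such that
\begin{equation}\label{eq:skoda}
\int_Me^{\kappa(\sup\f-\f)}\,\omega^k\le C
\quad\text{for every $\omega$-psh function $\f$}.
\end{equation}

\section{Null loci}

\subsection{Extension theorem}\label{sec:ext}
The following statement takes the place of \cite[Theorem 3.2]{CT15}.

\begin{theorem}\label{thm:ext}
Let $\theta$ be nef. Let $V\subsetneq X$ be a closed connected submanifold, and
assume that $V$ is a point or that $\theta|_V$ is big. Let $Y$ be an analytic
subset not containing $V$. Suppose that $\theta$ has a Hermitian potential $\psi$
with
\[
\psi\ge a\log\dist(\cdot,V\cup Y)-C
\]
for some $a>0$. Then $\theta$ has a Hermitian potential that is finite outside
$V\cup Y$ and at some point of $V\setminus Y$.
\end{theorem}

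\begin{proof}
By Theorem~\ref{thm:dem}, $\theta|_V$ has a Hermitian potential $c_0\log f_0$ with
analytic singularities; take $c_0=f_0=1$ if $V$ is a point. Extend $f_0$ to a
smooth nonnegative function on $X$. Let $\log g$ be quasi-psh with analytic
singularities and pole set $Y$. For a large integer $N$, put $f=f_0^Ng$ and
$c=c_0/N$. Then $f$ is smooth on $X$, vanishes on $Y$, and is not identically
zero on $V$. Moreover $c\log f=c_0\log f_0+(c_0/N)\log g$ is still a Hermitian
potential on $V$.

Rescale $f$ so that $0\le f\le1$. Let $\omega$ be a small multiple of $\omega_X$
such that
\[
\theta+\dc\psi\ge\omega\ \text{ on }X,\qquad
(\theta+c\,\dc\log f)|_V\ge3\omega|_V\ \text{ on }V\cap\{f>0\}.
\]
From now on, norms and distances refer to $\omega$. Let $L>0$ be a Lipschitz
constant for $f$, and let $r=\dist(\cdot,V)$. Choose $r_0\in(0,1)$ so that $r^2$
is smooth near $\{r\le r_0\}$. For a constant $A>0$ to be fixed, define
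\[
U=c\log f+A\,r^2f^{-4}\qquad\text{on }\{r\le r_0,\ f>0\}.
\]

\smallskip
\textbf{Step 1:} \emph{Positivity on a pinched neighborhood.}
Let $y\in V$ with $f(y)>0$. Split $\xi\in T_yX$ as $\tau+\nu$, with $\tau$ tangent
and $\nu$ orthogonal to $V$. The function $r^2$ and its differential vanish at
$y$, and $\dc(r^2)[\xi]=2|\nu|^2$. The form $\theta+c\,\dc\log f$ has operator
norm at most $C_1f^{-2}$, with $C_1$ independent of $y$. Hence
\begin{align*}
(\theta+\dc U)[\xi]
&\ge3|\tau|^2-2C_1f^{-2}|\tau||\nu|-C_1f^{-2}|\nu|^2+2Af^{-4}|\nu|^2\\
&\ge2|\tau|^2+(2A-C_1^2-C_1)f^{-4}|\nu|^2.
\end{align*}
Fix $A=C_1^2+C_1+1$. Then $\theta+\dc U\ge2\omega$ on $T_yX$ for all such $y$.

Since $f$ and $r^2$ are smooth, the derivatives of $U$ of orders one to three are
$O(f^{-7})$. So $|\nabla(\theta+\dc U)|\le C_2f^{-7}$, where $\nabla$ is the Chern
connection of $\omega$. Choose $0<\e\le r_0$ with $\e L\le1/2$ and
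$2^7C_2\,\e\le1$, and put
\[
\Omega=\{r<\e f^7\}.
\]
This open set contains $V\cap\{f>0\}$. Join a point $x\in\Omega$ to $V$ by a
shortest geodesic. Its length is less than $\e f(x)^7\le f(x)/(2L)$, so
$f\ge f(x)/2$ along it. The least eigenvalue of $\theta+\dc U$ with respect to
$\omega$ therefore varies along the geodesic by at most
$2^7C_2f(x)^{-7}\cdot\e f(x)^7\le1$. Consequently
\[
\theta+\dc U\ge\omega\quad\text{on }\Omega.
\]

\smallskip
\textbf{Step 2:} \emph{Comparison on the boundary.}
Choose $\lambda\in(0,1)$ with $7a\lambda\le c$. As $\theta$ is nef, there is a
smooth function $\rho$ with $\theta+\dc\rho\ge-\lambda\omega$. For any constant
$B$, the function $\Psi=\lambda\psi+(1-\lambda)\rho+B$ satisfies
\[
\theta+\dc\Psi\ge\lambda\omega-(1-\lambda)\lambda\omega=\lambda^2\omega.
\]
Let $x\in\partial\Omega$ with $f(x)>0$. Then $\dist(x,V)=\e f(x)^7$. Since $f$
vanishes on $Y$, also $\dist(x,Y)\ge f(x)/L\ge\e f(x)^7$. The hypothesis on $\psi$
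and the inequality $\log f\le0$ give
\[
\Psi(x)\ge7a\lambda\log f(x)+B-C\ge c\log f(x)+B-C,
\]
with $C$ independent of $x$ and $B$. On the other hand, $U\le c\log f+A$ on
$\overline\Omega\cap\{f>0\}$. Take $B=A+C$. Then $U\le\Psi$ at the points of
$\partial\Omega$ where $f>0$. At the other points of $\partial\Omega$, the
function $U|_\Omega$ tends to $-\infty$. By gluing,
\[
\Phi=\begin{cases}\max(U,\Psi)&\text{on }\Omega,\\
\Psi&\text{on }X\setminus\Omega\end{cases}
\]
satisfies $\theta+\dc\Phi\ge\lambda^2\omega$ on $X$. It is finite outside
$V\cup Y$ because $\Psi$ is. It is finite on the nonempty set
$V\cap\{f>0\}\subset V\setminus Y$ because $U$ is.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $x\notin\nH(\theta)$, some Hermitian potential with analytic singularities is
finite near $x$. Restricting it shows that $\theta$ is big on every
positive-dimensional irreducible subvariety through $x$. Thus
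$\Null(\theta)\subset\nH(\theta)$.

Decreasing sequences of analytic subsets of $X$ are stationary. So we can choose a
Hermitian potential $\psi$ with analytic singularities whose pole set $E$ is
minimal for inclusion. As $\nH(\theta)\subset E$, it suffices to prove that
$E\subset\Null(\theta)$.

Suppose not. Then $E$ has an irreducible component $V$ that is a point or on which
$\theta$ is big. Let $E'$ be the union of the other components, and take
$\pi,\wt V,D,\ell$ as in Sect.~\ref{sec:sing}. The set $Y=D\cup\pi^{-1}(E')$ does
not contain $\wt V$, and $\wt V\cup Y=\pi^{-1}(E)$. The form $\pi^*\theta$ is nef.
For small $\e>0$, it has the Hermitian potential $\psi\circ\pi+\e\ell$, which
by~\eqref{eq:loj} obeys the lower bound required in Theorem~\ref{thm:ext}. In view
of~\eqref{eq:big}, that theorem gives a Hermitian potential $\Phi$ for
$\pi^*\theta$, finite outside $\pi^{-1}(E)$ and at a point of $\wt V\setminus D$.

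The function $\Phi\circ\pi^{-1}$ on $X\setminus V_{\rm sing}$ is bounded above, so
it extends to a Hermitian potential for $\theta$ on $X$. Its pole set is strictly
contained in $E$. By Theorem~\ref{thm:dem}, the same is true of some Hermitian
potential with analytic singularities. This contradicts the choice of $E$.
\end{proof}

\begin{remark}
One may prefer to call $\theta|_V$ big only when its potential is locally the
restriction of a quasi-psh function from $X$. The resulting null locus contains
ours. By the first paragraph of the proof, it is contained in $\nH(\theta)$. So
both conventions give the same set.
\end{remark}

\subsection{Lower volumes of subvarieties}\label{sec:vol}
The next two lemmas allow us to apply Theorem~\ref{thm:GL}(iii) to the resolution
of a singular subvariety.

\begin{lemma}\label{lem:hered}
If $v_-(X,\omega_X)>0$, then $v_-(V,\omega_X)>0$ for every closed connected
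submanifold $V$ of positive dimension.
\end{lemma}

\begin{proof}
Write $\omega=\omega_X$, $k=\dim V$ and $p=n-k$; we may assume $p\ge1$. Let $q$ be
a smooth function on $X$, equal to $\dist(\cdot,V)^2$ near $V$ and positive off
$V$. Cover $V$ by finitely many product charts
$(z,w)\in\mathbb C^k\times\mathbb C^p$, each relatively compact in a larger chart
in which $V=\{w=0\}$. In these charts $q=H_z(w)+O(|w|^3)$, where $H_z$ is a
positive definite Hermitian form.

Put $s=q+\delta$ with $0<\delta<1$. The $z$-derivatives of $q$ are $O(q)$, and
$\dc\log s\le s^{-1}\dc q$. Hence $\dc\log s\le A\omega$ on the slices
$\{w=\mathrm{const}\}$, with $A>0$ independent of $\delta$. With $\kappa$ as
in~\eqref{eq:skoda}, set $b=1/(2A)$ and $a=\min\{1/2,\kappa b/(5p)\}$.

Let $u\in\mathcal C^\infty(X)$ be such that $\beta=\omega+\dc u$ restricts to a
Hermitian metric on $V$. Below, $C$ is independent of $u$ and $\delta$, while
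$C_u$ is independent of $\delta$. We take $\delta$ small in terms of $u$. Put
\[
h=u+b\log s,\qquad P=P_{a\omega}(h),\qquad K=\{P=h\},\qquad S=a\omega+\dc h.
\]

\smallskip
\textbf{Step 1:} \emph{The contact set is close to $V$.}
The set $\{q\le\delta\}$ has volume at least $\delta^p/C$, and
$P\le b\log\delta+C_u$ on it. Applying~\eqref{eq:skoda} to $P/a$ yields
\[
\sup_XP\le(b-ap/\kappa)\log\delta+C_u\le\tfrac45\,b\log\delta+C_u.
\]
On $K$ we have $b\log s=P-u$, and so $s\le C_u\delta^{4/5}\le\delta^{3/4}$. In
particular, our charts cover $K$.

\smallskip
\textbf{Step 2:} \emph{The mass of the contact set.}
At a point $(z,w)\in K$ the matrix $S$ is semipositive. Fischer's inequality gives
$\det S\le\det S'\det S''$, where $S'$ and $S''$ are the diagonal blocks in $z$
and in $w$. Let $\beta'$ be the $z$-block of $\beta$. As $a+bA\le1$ and $w$ is
small,
\[
S'\le\beta'(z,w)\le2\beta'(z,0).
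\]

To estimate $S''$, write $w=|w|e$ with $e$ a unit vector. On the line
$\zeta\mapsto(z,\zeta e)$ we have $q=H_z(e)|\zeta|^2+O(|\zeta|^3)$. Hence, at our
point,
\[
(\log s)_{\zeta\bar\zeta}
=\frac{\delta q_{\zeta\bar\zeta}+q\,q_{\zeta\bar\zeta}-|q_\zeta|^2}{s^2}
\le C\,\frac{\delta+q^{3/2}}{s^2}\le\frac{C\delta}{s^2},
\]
because $q^{3/2}\le\delta^{9/8}$. In every direction, $\dc\log s\le C\omega/s$.
Both $\delta/s^2$ and $1/s$ are at least $\delta^{-1/2}$ on $K$, so they absorb the
fixed form $a\omega+\dc u$ when $\delta$ is small. Hadamard's inequality, in a
unitary basis starting with $e$, now gives $\det S''\le C\delta s^{-p-1}$. Thus
\[
\det S\le C\det\beta'(z,0)\,\frac{\delta}{(|w|^2+\delta)^{p+1}}\qquad\text{on }K.
\]
The integral of the last fraction over $\mathbb C^p$ is finite and independent of
$\delta$. By~\eqref{eq:env2} and Fubini's theorem,
\[
a^n\,v_-(X,\omega)\le\int_KS^n\le C\int_V\beta^k.
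\]
Taking the infimum over $u$ proves the lemma.
\end{proof}

Now let $V$ be any irreducible subvariety of dimension $k>0$, with the notation of
Sect.~\ref{sec:sing}. For a nef form $\alpha$ on $X$, set
\[
m(\alpha)=\inf_{t>0}v_-(\wt V,\pi^*\alpha+t\wt\omega).
\]
This quantity is nondecreasing in $\alpha$ and homogeneous of degree $k$, and the
infimum is the limit as $t\to0$.

\begin{lemma}\label{lem:descent}
If $\alpha$ has a smooth Hermitian potential, then $v_-(V,\alpha)=m(\alpha)$. If
$\theta$ is nef, then $\widehat v_-(V,\theta)>0$ if and only if $m(\theta)>0$.
\end{lemma}

\begin{proof}
We may assume that $\alpha$ is a Hermitian metric on $X$. If $T=\alpha+\dc u$ is a
Hermitian metric on $V$, then $\pi^*T+t\wt\omega$ is one on $\wt V$, and its mass
tends to $\int_VT^k$ as $t\to0$. So $m(\alpha)\le v_-(V,\alpha)$.

Conversely, let $\pi^*\alpha+t\wt\omega+\dc h$ be a Hermitian metric on $\wt V$.
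By~\eqref{eq:env1}, its mass is at least that of $(\pi^*\alpha+\dc P)^k$, where
$P=P_{\pi^*\alpha}(h)$ is taken on $\wt V$. It remains to approximate the bounded
function $P$ by potentials that come from $V$.

Theorem~\ref{thm:dem} gives smooth functions $P_j\searrow P$ with
$\pi^*\alpha+\dc P_j\ge-\e_j\wt\omega$. After rescaling $\ell$, we have
$\pi^*\alpha+\dc\ell\ge b\,\wt\omega$ for some $b>0$. Let $\chi$ be a smooth convex
function, constant near $-\infty$, with $\chi(x)=x$ for $x\ge\inf P$. For large
$j$, put $\eta_j=\e_j/b<1$ and
\[
u_j=\chi\big((1-\eta_j)P_j+\eta_j\ell\big).
\]
Off $D$, the argument of $\chi$ is smooth and strictly $\pi^*\alpha$-psh, and
$\pi^*\alpha>0$. As $0\le\chi'\le1$, the function $u_j$ is also strictly
$\pi^*\alpha$-psh there. It is constant near $D$. Hence it descends to a smooth
function on $V$ for which $\alpha+\dc u_j$ is a Hermitian metric.

The $u_j$ are uniformly bounded. They converge to $P$ in capacity, since
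$P_j\searrow P$ and $\eta_j\ell\to0$ locally uniformly off the pluripolar set
$D\cap\wt V$. Monge--Amp\`ere products are continuous along such sequences
\cite[Theorem 4.26]{GZ17}, so
\[
v_-(V,\alpha)\le\lim_j\int_V(\alpha+\dc u_j)^k
=\int_{\wt V}(\pi^*\alpha+\dc P)^k.
\]
This proves $v_-(V,\alpha)\le m(\alpha)$.

It follows that $\widehat v_-(V,\theta)=\inf_\e m(\theta_\e)$. Choose $C\ge1$ with
$\theta\le C\omega_X$ and $\pi^*(\omega_X-\theta)+\wt\omega\le C\wt\omega$. Then
$\theta_\e\ge(1-\e+\e/C)\theta$ and
$\pi^*\theta_\e+\e\wt\omega\le\pi^*\theta+C\e\wt\omega$, whence
\[
C^{-k}m(\theta)\le m(\theta_\e)\le v_-(\wt V,\pi^*\theta+C\e\wt\omega).
\]
The right-hand side tends to $m(\theta)$ as $\e\to0$. Therefore
$C^{-k}m(\theta)\le\widehat v_-(V,\theta)\le m(\theta)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}\label{sec:A}
Since $\theta_{1/2}\le C\omega_X$, we have
$v_-(X,\omega_X)\ge C^{-n}\,\widehat v_-(X,\theta)>0$. Let $V\subset X$ be an
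irreducible subvariety of positive dimension, and let $\wt V\subset\wt X$ be as in
Sect.~\ref{sec:sing}. By Theorem~\ref{thm:GL}(i), the manifold $\wt X$ satisfies
$v_+<+\infty$ and $v_->0$. So does $\wt V$, by Theorem~\ref{thm:GL}(ii) and
Lemma~\ref{lem:hered}. Now \eqref{eq:big}, Theorem~\ref{thm:GL}(iii) and
Lemma~\ref{lem:descent} give, in this order,
\[
\theta|_V\text{ is big}\iff\pi^*\theta|_{\wt V}\text{ is big}
\iff m(\theta)>0\iff\widehat v_-(V,\theta)>0.
\]
The case $V=X$ shows that $\theta$ is big. The other cases show that
$\Null(\theta)$ is the union of the subvarieties with $\widehat v_-(V,\theta)=0$.
By Theorem~\ref{thm:main}, this set is $\nH(\theta)$.\qed

\begin{remark}
By Lemma~\ref{lem:hered}, the volume condition $(H_X)$ of~\cite{Dan24} is
equivalent to $0<v_-(X,\omega_X)\le v_+(X,\omega_X)<+\infty$. It is therefore a
bimeromorphic invariant, as asserted there.
\end{remark}

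\end{document}
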